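\documentclass[a4paper,10pt]{article}
\usepackage[margin=1.3in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\LL}{\mathbb L}
\newcommand{\cB}{\mathcal B}
\newcommand{\cI}{\mathcal I}
\newcommand{\cT}{\mathcal T}
\newcommand{\cY}{\mathcal Y}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{Fluctuations from a fractional averaging limit\\
by conditioning on the fast process}
\author{Claude}
\date{Autonomous unpublished manuscript}

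\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the fluctuation theorem of Li, Piernot, Sobczak and Ying
for slow--fast systems driven by a fractional Brownian motion with Hurst parameter
$H>\frac12$, under their assumptions and in their topologies. Given the fast
process, the two drivers of the fluctuation are jointly Gaussian, so their joint
convergence reduces to a law of large numbers for a conditional covariance. We
obtain this law of large numbers, together with tightness, by writing the
fractional kernel as a mixture of triangular kernels. The same estimate yields the
averaging principle, and the linear equation for the fluctuation is solved by the
Fredholm alternative. The proof needs no cumulants, no stochastic sewing, and none
of the limit theorems of Hairer and Li.

\medskip\noindent
{\scriptsize\emph{Keywords:} fluctuation, fractional averaging, conditional
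Gaussianity, fractional Brownian motion, nonlinear Young integral}\\
{\scriptsize\emph{MSC Subject classification:} 60F17, 60G22, 60H10, 60L20}
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

This article concerns the slow--fast system
\begin{equation}\label{eq:sde}
  \dd x^\eps_t=f(x^\eps_t,y^\eps_t)\dd B^H_t+g(x^\eps_t,y^\eps_t)\dd t,
  \qquad x^\eps_0=x_0\in\R^d,
\end{equation}
on a time interval $[0,T]$. Here $B^H$ is an $m$-dimensional fractional Brownian
motion with $H\in(\frac12,1)$, and $y^\eps_t=y_{t/\eps}$ for a stationary Markov
process $y$ which is independent of $B^H$. The process $y$ lives on a separable
metric space $\cY$, and has semigroup $(P_t)$ and one-time marginal $\mu$. The
coefficients $f$ and $g$ take values in $\LL(\R^m,\R^d)$ and $\R^d$. The meaning of
\eqref{eq:sde} is spelled out in Section~\ref{sec:linear}.

Write $\bar\phi(x)=\int\phi(x,y)\,\mu(\mathrm dy)$ and $\tilde\phi=\phi-\bar\phi$.
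Hairer and Li \cite{HL20} proved, by stochastic sewing, that $x^\eps$ converges in
probability to the solution of
\begin{equation}\label{eq:avg}
  \dd\bar x_t=\bar f(\bar x_t)\dd B^H_t+\bar g(\bar x_t)\dd t,\qquad \bar x_0=x_0 .
\end{equation}
In \cite{HL22} they showed that the field of Wiener integrals
\begin{equation}\label{eq:Veps}
  V^\eps_t(x)=\eps^{\frac12-H}\int_0^t\tilde f(x,y^\eps_r)\dd B^H_r
\end{equation}
has a Gaussian limit. Building on both works, Li, Piernot, Sobczak and Ying
\cite{LPSY} identified the fluctuations of $x^\eps$ around $\bar x$. The later
central limit theorems of Yang and Xu \cite{YX26} allow feedback into the fast
variable, but concern other regimes: the fractional noise is small, or its
coefficient does not depend on the fast variable.

Our purpose is to give a simpler proof of the main theorem of \cite{LPSY}. To state
it, let $K(r)=H(2H-1)|r|^{2H-2}$, let $f_j$ be the $j$-th column of $f$, and set
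\begin{equation}\label{eq:Sigma}
  \Sigma(x,x')=\sum_{j=1}^m\int_0^\infty K(v)\int_\cY
  \tilde f_j(x,y)\otimes(P_v\tilde f_j)(x',y)\,\mu(\mathrm dy)\dd v .
\end{equation}
Since $\Gamma(2H+1)=2H(2H-1)\Gamma(2H-1)$, this is the matrix which is written in
\cite{HL22,LPSY} with a fractional power of the generator. Let $V$ be a centred
Gaussian field, independent of $B^H$, with $V_0=0$ and with increments satisfying
\begin{equation}\label{eq:covV}
  \E[V_{s,t}(x)\otimes V_{u,v}(x')]
  =\big|[s,t]\cap[u,v]\big|\,\big(\Sigma(x,x')+\Sigma(x',x)^\top\big).
\end{equation}

\begin{theorem}[\cite{LPSY}]\label{thm:main}
Let Assumptions~\ref{ass:erg} and~\ref{ass:reg} below hold, and let
$\alpha\in(0,\frac12)$ and $\alpha'\in(0,H)$. Then, as $\eps\to0$:
\begin{enumerate}
\item $(V^\eps,B^H)$ converges in law to $(V,B^H)$ in
  $C^\alpha([0,T];C^3_b)\times C^{\alpha'}([0,T];\R^m)$.
\item The process $z^\eps=\eps^{\frac12-H}(x^\eps-\bar x)$ converges in law in
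  $C^\alpha([0,T];\R^d)$ to the unique solution of
  \begin{equation}\label{eq:limit}
    z_t=\int_0^tV(\mathrm ds,\bar x_s)+\int_0^tD\bar f(\bar x_s)z_s\dd B^H_s
    +\int_0^tD\bar g(\bar x_s)z_s\dd s .
  \end{equation}
  The first integral is a nonlinear Young integral and the second a Young integral.
\end{enumerate}
\end{theorem}

The proof in \cite{LPSY} has three main parts. The first shows that all joint
cumulants of $(V^\eps,B^H)$ of order at least three vanish in the limit. It proceeds
by an induction over connected diagrams, and relies on \cite{HL22} for cumulant
bounds, tightness and the convergence of $V^\eps$ alone. The second is the averaging
theorem of \cite{HL20}. The third consists of a Gr\"onwall lemma, a residue lemma
and a fixed point argument for linear Young equations.

We use none of these. Besides textbook probability and functional analysis, our only
input is the deterministic Young theory stated in Lemma~\ref{lem:young}. The
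existence of $V$, the convergence of $V^\eps$ and the averaging principle are all
obtained along the way.

Several ingredients are borrowed. The nonlinear Young formulation and the
linearisation in Section~\ref{sec:linear} are those of \cite{LPSY}, where the former
is credited to a referee. Conditioning on $y$ appears in \cite{HL22,LPSY} as the
first step of the moment expansions, and turning spatial decay into compactness
follows \cite{HL22}. Deducing a Gaussian limit from the convergence of a conditional
variance is a classical device. The decomposition of a convex kernel into triangles
is P\'olya's \cite{Pol49}; for $K$ it corresponds to the representation of $B^H$ by
random intervals, see \cite{KT08}. Lemma~\ref{lem:S} is a continuous-time form of an
argument of Rio \cite{Rio00} and Dedecker and Doukhan \cite{DD03}. Inverting a
linearised equation to study its dependence on the data is familiar from
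\cite{Bai15,CL18}.

\subsection{Proof strategy}

The argument has three steps.

\smallskip\noindent\textbf{A.}
Given $y$, the pair $(V^\eps,B^H)$ is centred Gaussian. Its finite dimensional
distributions therefore converge as soon as its conditional covariances converge in
probability to constants. Its moments are controlled by those of the conditional
variances.

\smallskip\noindent\textbf{B.}
The conditional covariances of $V^\eps$ are quadratic functionals of $y$ with kernel
$K$, which is not integrable at infinity. We write $K$ as a mixture of the triangles
$(\ell-|r|)_+$. For one triangle, the functional is an integral of products of
ordinary time integrals of $y$, and its limit is given by an ordinary law of large
numbers. Its size is at most of order $\ell\wedge\ell^2$, which is integrable
against the mixing measure precisely when $\frac12<H<1$. This gives both tightness
and convergence.

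\smallskip\noindent\textbf{C.}
The moment bounds of Step~B also show that the field driving \eqref{eq:sde}
converges to the one driving \eqref{eq:avg}, in a H\"older norm of exponent above
$\frac12$. Hence $x^\eps\to\bar x$. The fluctuation solves
$(\id-\cT^\eps)z^\eps=w^\eps$ for a compact operator $\cT^\eps$ with $\id-\cT^\eps$
injective, and we conclude by the continuity of operator inversion.

\subsection{Notations}

\begin{itemize}
\item Throughout, $\eps\in(0,1]$, and constants implicit in $\lesssim$ do not depend
  on $\eps$.
\item $\|\cdot\|_p$ is the norm of $L^p(\Omega)$ or of $L^p(\mu)$. A function $h$ on
  $\cY$ is \emph{centred} if $\bar h=0$.
\item $x_{s,t}=x_t-x_s$, and also $x_I=x_{s,t}$ for $I=[s,t]$. The length of $I$ is
  $|I|$.
\item $\|x\|_{\infty;I}$ and $[x]_{\beta;I}$ are the supremum norm and the H\"older
  seminorm on $I$. We omit $I$ when $I=[0,T]$.
\item $C^\beta(\cB)=C^\beta([0,T];\cB)$, with norm $\|x\|_\infty+[x]_\beta$. We write
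  $C^\beta$ when $\cB$ is finite dimensional.
\item $C^3_b$ is the space of $C^3$ maps $\R^d\to\R^d$ which are bounded together
  with their first three derivatives.
\end{itemize}

\subsection{Preliminaries on nonlinear Young integration}

We need the following standard facts. Part (a) is Young's inequality \cite{You36}.
The nonlinear integral goes back to \cite{CG16}, and (b) is contained in
\cite[Theorem~2.7]{Gal23}. Part (c) is the well-posedness and stability theorem for
Young equations; see \cite{Lyo94}, and \cite[Section~3]{Gal23} for this form.

\begin{lemma}\label{lem:young}
Let $\beta,\gamma\in(0,1)$ with $\beta+\gamma>1$.
\begin{enumerate}
\item[(a)] For $Y\in C^\beta$ and $X\in C^\gamma$, the Young integral satisfies
  \[
    \Big|\int_s^tY_r\dd X_r-Y_sX_{s,t}\Big|
    \lesssim[Y]_{\beta;[s,t]}[X]_\gamma|t-s|^{\beta+\gamma}.
  \]
\item[(b)] For $W\in C^\beta(C^3_b)$ and $x\in C^\gamma$, the limit
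  \[
    \int_0^tW(\mathrm ds,x_s)=\lim_{|\pi|\to0}\sum_{[u,v]\in\pi}W_{u,v}(x_u)
  \]
  over partitions $\pi$ of $[0,t]$ exists, and defines a continuous map
  $C^\beta(C^3_b)\times C^\gamma\to C^\beta$.
\item[(c)] If $\gamma>\frac12$ and $U\in C^\gamma(C^3_b)$, the equation
  $x=x_0+\int_0^\cdot U(\mathrm ds,x_s)$ has a unique solution $\cI(U)\in C^\gamma$.
  The map $\cI\colon C^\gamma(C^3_b)\to C^\gamma$ is continuous.
\end{enumerate}
\end{lemma}

\begin{remark}\label{rem:sep}
H\"older spaces are not separable. However, each random path below lies almost surely
in a $\sigma$-compact subset of the relevant space (for the fields, by
Proposition~\ref{prop:moments}). We may thus work in separable closed subspaces,
whose Borel $\sigma$-fields are generated by point evaluations.
\end{remark}

\subsection{Ergodic and regularity conditions}

The assumptions are those of \cite{LPSY}. We are given continuously embedded Banach
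spaces $E_0\subset E_1\subset\dots\subset L^2(\mu)$ which contain the constants, and
for which multiplication is continuous from $E_0\times E_n$ to $E_{n+1}$.

\begin{assumption}\label{ass:erg}
The paths of $y$ are continuous. For each $n\ge1$, $(P_t)$ is a strongly continuous
semigroup on $E_n$, and there are $C,c>0$ such that
$\|P_th\|_{E_n}\le Ce^{-ct}\|h\|_{E_n}$ for all centred $h\in E_n$.
\end{assumption}

\begin{assumption}\label{ass:reg}
There is $\kappa>0$ such that, for each entry $\varphi$ of $f$ or $g$, the map
$x\mapsto\varphi(x,\cdot)\in E_0$ is $C^4$ and
$\|D^\nu_x\varphi(x,\cdot)\|_{E_0}\lesssim(1+|x|)^{-\kappa}$ for $|\nu|\le4$.
\end{assumption}

In particular $\bar f$ and $\bar g$ are of class $C^4_b$. For $h\in E_0$ we have
$\|h^n\|_2\lesssim\|h\|_{E_0}^n$ for every $n$, so $E_0$ embeds continuously in
$L^p(\mu)$ for all $p<\infty$. By Cauchy--Schwarz,
$\|P_th\|_p^p\le\|P_th\|_2\|P_th\|_{2p-2}^{p-1}$ for $p\ge2$, and $P_t$ is a
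contraction on $L^{2p-2}(\mu)$. Hence there is $c_p>0$ such that
\begin{equation}\label{eq:Lp}
  \|P_th\|_p\lesssim e^{-c_pt}\|h\|_{E_0}\qquad\text{for all centred }h\in E_0 .
\end{equation}

\section{Joint convergence of \texorpdfstring{$(V^\eps,B^H)$}{(V,B)}}

In this section we carry out Steps A and B and prove the first half of
Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:joint}
For $\beta\in(0,\frac12)$ and $\gamma\in(0,H)$, the pair $(V^\eps,B^H)$ converges in
law to $(V,B^H)$ in $C^\beta(C^3_b)\times C^\gamma$.
\end{theorem}

Recall that the Wiener integrals of deterministic $\phi,\psi\in L^2([0,T])$ against
the components $B^1,\dots,B^m$ of $B^H$ form a centred Gaussian family, with
\begin{equation}\label{eq:iso}
  \E\Big[\int\phi\dd B^j\int\psi\dd B^{j'}\Big]
  =\delta_{jj'}\iint K(u-r)\phi(r)\psi(u)\dd r\dd u .
\end{equation}
For centred $h\in E_0$ and an interval $I\subset[0,T]$, put
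\[
  Z^{\eps,j}_I(h)=\eps^{\frac12-H}\int_Ih(y^\eps_r)\dd B^j_r,
  \qquad\text{so that}\qquad
  V^\eps_I(x)_i=\sum_{j=1}^mZ^{\eps,j}_I\big(\tilde f_{ij}(x,\cdot)\big).
\]
Since $y$ is independent of $B^H$, these variables and $B^H$ are jointly centred
Gaussian conditionally on $y$. Their conditional covariances are given by
\eqref{eq:iso}, and vanish between different values of $j$.

Theorem~\ref{thm:joint} rests on the next two statements. The first also covers the
drift field
\[
  G^\eps_t(x)=\eps^{\frac12-H}\int_0^t\tilde g(x,y^\eps_r)\dd r .
\]

\begin{proposition}\label{prop:moments}
Let $\theta\in[\frac12,H]$ and $\eta\in(0,\theta)$. There is a separable Banach space
$\cB$, compactly embedded in $C^3_b$, such that $V^\eps$ and $G^\eps$ have versions
satisfying
\[
  \E\|V^\eps\|_{C^\eta(\cB)}\lesssim\eps^{\frac12-\theta},\qquad
  \E\|G^\eps\|_{C^\eta(\cB)}\lesssim\eps^{1-H}\eps^{\frac12-\theta}.
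\]
\end{proposition}

These versions are jointly continuous, so they do not depend on $\theta$ and $\eta$.

\begin{lemma}\label{lem:cov}
Let $h,k\in E_0$ be centred, and set $R(v)=\int hP_vk\dd\mu$ and
$R(-v)=\int kP_vh\dd\mu$ for $v\ge0$. For intervals $I,J\subset[0,T]$ we have, in
$L^2(\Omega)$ as $\eps\to0$,
\begin{align}
  \E\big[Z^{\eps,j}_I(h)\,Z^{\eps,j}_J(k)\,\big|\,y\big]
    &\to|I\cap J|\int_\R K(v)R(v)\dd v,\label{eq:ZZ}\\
  \E\big[Z^{\eps,j}_I(h)\,B^j_J\,\big|\,y\big]&\to0.\label{eq:ZB}
\end{align}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:joint}]
Apply Proposition~\ref{prop:moments} with $\theta=\frac12$ and
$\eta\in(\beta,\frac12)$. By Arzel\`a--Ascoli and interpolation, bounded subsets of
$C^\eta(\cB)$ are relatively compact in $C^\beta(C^3_b)$. Thus $(V^\eps)$ is tight,
and so is $(V^\eps,B^H)$.

Let $\Lambda^\eps$ be a finite linear combination of variables $V^\eps_I(x)_i$ and
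$B^j_J$, and let $\Lambda$ be the same combination formed from $(V,B^H)$. Comparing
Lemma~\ref{lem:cov} with \eqref{eq:Sigma} and \eqref{eq:covV}, we see that
$\sigma_\eps^2:=\E[(\Lambda^\eps)^2\,|\,y]$ converges in probability to the constant
$\E\Lambda^2$. By conditional Gaussianity and bounded convergence,
\[
  \E e^{i\Lambda^\eps}=\E e^{-\sigma_\eps^2/2}\to e^{-\E\Lambda^2/2}.
\]
Every limit point is therefore the centred Gaussian law with the covariance of
$(V,B^H)$. This also shows that $V$ exists and has paths in $C^\beta(C^3_b)$.
\end{proof}

\subsection{Conditional covariance computations}

We begin with a bound on ordinary time integrals. For a bounded interval
$I\subset[0,\infty)$, write $S_I(h)=\int_Ih(y_r)\dd r$.

\begin{lemma}\label{lem:S}
For every even $p\ge2$ and centred $h\in E_0$,
\[
  \|S_I(h)\|_p\lesssim\big(|I|\wedge|I|^{\frac12}\big)\|h\|_{E_0}.
\]
\end{lemma}

\begin{proof}
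By stationarity we may take $I=[0,L]$. Let $S_t=S_{[0,t]}(h)$ and
$M=\sup_{t\le L}\|S_t\|_p$. Minkowski's inequality gives $M\le L\|h\|_p$. Next,
applying the chain rule twice and then the Markov property,
\[
  \E S_t^p=p(p-1)\int_0^t\!\int_r^t
  \E\big[S_r^{p-2}\,h(y_r)\,(P_{u-r}h)(y_r)\big]\dd u\dd r .
\]
H\"older's inequality and \eqref{eq:Lp} yield $M^p\lesssim M^{p-2}L\|h\|_{E_0}^2$.
As $M$ is finite, $M\lesssim L^{1/2}\|h\|_{E_0}$.
\end{proof}

Now fix centred $h,k\in E_0$. For bounded intervals $I,J\subset[0,\infty)$ and
$\ell>0$, define
\begin{align*}
  Q(I,J)&=\int_I\!\int_JK(u-r)\,h(y_r)k(y_u)\dd u\dd r,\\
  Q_\ell(I,J)&=\int_I\!\int_J(\ell-|u-r|)_+\,h(y_r)k(y_u)\dd u\dd r .
\end{align*}
By \eqref{eq:iso} and a change of variables,
\begin{equation}\label{eq:condcov}
  \E\big[Z^{\eps,j}_I(h)\,Z^{\eps,j}_J(k)\,\big|\,y\big]=\eps\,Q(I/\eps,J/\eps).
\end{equation}
On $(0,\infty)$ the function $K''(\ell)$ is a positive multiple of $\ell^{2H-4}$.
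Taylor's formula at infinity, and the condition $\frac12<H<1$, give
\begin{equation}\label{eq:polya}
  K(v)=\int_0^\infty(\ell-|v|)_+K''(\ell)\dd\ell\quad(v\ne0),
  \qquad\int_0^\infty(\ell\wedge\ell^2)K''(\ell)\dd\ell<\infty .
\end{equation}
The integral defining $Q$ converges absolutely almost surely, so by Fubini's theorem
\begin{equation}\label{eq:mix}
  Q(I,J)=\int_0^\infty Q_\ell(I,J)K''(\ell)\dd\ell .
\end{equation}

\begin{lemma}\label{lem:Q}
For every even $p\ge2$,
\begin{align}
  \|Q_\ell(I,J)\|_{p/2}
    &\lesssim(\ell\wedge\ell^2)\,|I\cup J|\,\|h\|_{E_0}\|k\|_{E_0},\label{eq:Ql}\\
  \|Q(I,I)\|_{p/2}
    &\lesssim\big(|I|\wedge|I|^{2H}\big)\|h\|_{E_0}\|k\|_{E_0}.\label{eq:Q}
\end{align}
\end{lemma}

\begin{proof}
Normalise $\|h\|_{E_0}=\|k\|_{E_0}=1$. The set of $a\in\R$ for which $[a,a+\ell]$
contains both $r$ and $u$ has length $(\ell-|u-r|)_+$. Therefore
\[
  Q_\ell(I,J)=\int_\R S_{I\cap[a,a+\ell]}(h)\,S_{J\cap[a,a+\ell]}(k)\dd a .
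\]
For an interval $D$ of length at most $\ell$, Lemma~\ref{lem:S} gives
$\|S_D(h)\|_p^2\lesssim(1\wedge\ell)|D|$, and likewise for $k$. Hence
\[
  \|Q_\ell(I,J)\|_{p/2}
  \lesssim(1\wedge\ell)\int_\R\big|(I\cup J)\cap[a,a+\ell]\big|\dd a
  =(\ell\wedge\ell^2)\,|I\cup J| .
\]
Inserting this in \eqref{eq:mix} gives $\|Q(I,I)\|_{p/2}\lesssim|I|$. On the other
hand, Minkowski's inequality gives
$\|Q(I,I)\|_{p/2}\lesssim\int_I\int_IK(u-r)\dd u\dd r=|I|^{2H}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cov}]
If $\xi$ is a stationary process with integrable covariance function $c_\xi$, and
$\psi\in L^2([0,T])$, then $2|\psi(r)\psi(u)|\le\psi(r)^2+\psi(u)^2$ implies
\begin{equation}\label{eq:var}
  \Var\int_0^T\psi(r)\,\xi_{r/\eps}\dd r\le\eps\,\|c_\xi\|_{L^1(\R)}\|\psi\|_{L^2}^2 .
\end{equation}
The left side of \eqref{eq:ZB} equals $\eps^{\frac12-H}\int_I\psi(r)h(y^\eps_r)\dd r$
for the bounded function $\psi(r)=\int_JK(u-r)\dd u$. It has mean zero, so by
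\eqref{eq:Lp} and \eqref{eq:var} its $L^2$ norm is $O(\eps^{1-H})$. This proves
\eqref{eq:ZB}.

For \eqref{eq:ZZ}, we first fix $\ell$ and write
\[
  \eps\,Q_\ell(I/\eps,J/\eps)=\int_\R(\ell-|v|)_+\,N^\eps(v)\dd v,\qquad
  N^\eps(v)=\int_{I\cap(J-\eps v)}h(y_{r/\eps})\,k(y_{r/\eps+v})\dd r .
\]
Let $v\ge0$. The stationary process $\xi_r=h(y_r)k(y_{r+v})$ has mean $R(v)$. With
$\phi=hP_vk\in E_2$, the Markov property gives
\[
  \Cov(\xi_0,\xi_r)=\E\big[\xi_0\,\big(P_{r-v}(\phi-\bar\phi)\big)(y_v)\big]
  \qquad\text{for }r\ge v,
\]
and this decays exponentially by Assumption~\ref{ass:erg}. So \eqref{eq:var} shows
that $N^\eps(v)\to|I\cap J|R(v)$ in $L^2$. The same holds for $v<0$, after exchanging
the roles of $h$ and $k$. Since $\|N^\eps(v)\|_2\le T\|h\|_4\|k\|_4$, dominated
convergence gives
\[
  \eps\,Q_\ell(I/\eps,J/\eps)\to q_\ell:=|I\cap J|\int_\R(\ell-|v|)_+R(v)\dd v
  \qquad\text{in }L^2 .
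\]
By \eqref{eq:Ql} with $p=4$, the left side has $L^2$ norm
$\lesssim\ell\wedge\ell^2$ uniformly in $\eps$, and the limit $q_\ell$ inherits this
bound. By \eqref{eq:polya} and \eqref{eq:mix} we may apply dominated convergence
again, now in $\ell$:
\[
  \eps\,Q(I/\eps,J/\eps)\to\int_0^\infty q_\ell\,K''(\ell)\dd\ell
  =|I\cap J|\int_\R K(v)R(v)\dd v\qquad\text{in }L^2 .
\]
The last equality is Fubini's theorem, which applies because $R$ is bounded and
decays exponentially. In view of \eqref{eq:condcov}, this is \eqref{eq:ZZ}.
\end{proof}

\subsection{Moment bounds for the fields}

It remains to pass from scalar estimates to estimates in $C^3_b$.

\begin{proof}[Proof of Proposition~\ref{prop:moments}]
Choose an even $p>d$ with $\kappa p>d+1$ and $\eta<\theta-\frac1p$. Let
$h\in E_0$ be centred with $\|h\|_{E_0}\le1$, let $I\subset[0,T]$, and put
$L=|I|/\eps$. Conditional Gaussianity, \eqref{eq:condcov} and \eqref{eq:Q} give the
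first of the following bounds, and Lemma~\ref{lem:S} gives the second:
\begin{equation}\label{eq:scalar}
\begin{aligned}
  \|Z^{\eps,j}_I(h)\|_p
  &\lesssim\eps^{\frac12}\big(L^{\frac12}\wedge L^H\big)
   \le\eps^{\frac12-\theta}|I|^\theta,\\
  \Big\|\eps^{\frac12-H}\int_Ih(y^\eps_r)\dd r\Big\|_p
  &\lesssim\eps^{\frac32-H}\big(L^{\frac12}\wedge L\big)
   \le\eps^{1-H}\eps^{\frac12-\theta}|I|^\theta .
\end{aligned}
\end{equation}

Let $\cB$ be the weighted Sobolev space with norm
\[
  \|\phi\|_\cB^p=\sum_{|\nu|\le4}\int_{\R^d}|D^\nu\phi(x)|^p(1+|x|)\dd x ;
\]
we use the same symbol for scalar and vector valued functions. By Morrey's
inequality, the $C^{3,1-d/p}$ norm of $\phi$ on the unit ball around $x$ is
$\lesssim(1+|x|)^{-1/p}\|\phi\|_\cB$. By Arzel\`a--Ascoli, $\cB$ embeds compactly in
$C^3_b$.

Let $\varphi$ be an entry of $f$ or $g$, and let $\Theta$ be a bounded linear map
from $E_0$ to $L^p$ of some probability space. We claim that the random field
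$\Phi(x)=\Theta\varphi(x,\cdot)$ has a $\cB$-valued version with
\begin{equation}\label{eq:lift}
  \E\|\Phi\|_\cB^p\lesssim\|\Theta\|^p\int_{\R^d}(1+|x|)^{1-\kappa p}\dd x
  \lesssim\|\Theta\|^p .
\end{equation}
Indeed, $\Phi$ is a $C^4$ map into $L^p$, with derivatives
$\Theta D^\nu_x\varphi(x,\cdot)$. Take jointly measurable versions of these fields.
Integrating by parts against a countable dense family of test functions shows that
they are almost surely the weak derivatives of $\Phi$. Then \eqref{eq:lift} follows
from Fubini's theorem and Assumption~\ref{ass:reg}. The continuous representative
agrees with $\Theta\varphi(x,\cdot)$ almost surely for almost every $x$, and hence
for every $x$, because both are continuous in $L^p$. This proves the claim.

Apply \eqref{eq:lift} to the two linear maps in \eqref{eq:scalar}, composed with the
centring $h\mapsto h-\bar h$. We get
\[
  \big\|\|V^\eps_{s,t}\|_\cB\big\|_p\lesssim\eps^{\frac12-\theta}|t-s|^\theta,\qquad
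  \big\|\|G^\eps_{s,t}\|_\cB\big\|_p
  \lesssim\eps^{1-H}\eps^{\frac12-\theta}|t-s|^\theta .
\]
Kolmogorov's criterion for $\cB$-valued processes completes the proof.
\end{proof}

\begin{remark}\label{rem:g}
A priori $g(x,\cdot)$ is only an element of $L^2(\mu)$. Applying \eqref{eq:lift} to
the inclusion $E_0\subset L^p(\mu)$ shows that $g$ has a version which is continuous
in $x$, and that this version satisfies
$\int\|g(\cdot,y)\|_{C^3_b}\,\mu(\mathrm dy)<\infty$. It is the one used in
\eqref{eq:sde}.
\end{remark}

\section{Proof of the main theorem}

We now carry out Step C. Given $\alpha<\frac12$, fix exponents
\[
  \beta\in\big(\alpha\vee(1-H),\tfrac12\big),\qquad\gamma\in(1-\beta,H).
\]
Then $\beta<\frac12<\gamma$ and $\beta+\gamma>1$.

\subsection{The fluctuation process as a linear equation}\label{sec:linear}

As in \cite{HL20,LPSY}, a solution of \eqref{eq:sde} has H\"older paths of some
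exponent above $\frac12$, and the integral against $B^H$ is the limit in probability
of the Riemann sums
\[
  \sum_{[u,v]\in\pi}\Big(\int_u^vf(x,y^\eps_r)\dd B^H_r\Big)\Big|_{x=x^\eps_u}.
\]
Set $X_t=(B^H_t,t)$ and $F=(\bar f,\bar g)$, and define the fields
\[
  \bar U_t(x)=F(x)X_t,\qquad W^\eps=V^\eps+G^\eps,\qquad
  U^\eps=\bar U+\eps^{H-\frac12}W^\eps .
\]
Thus $U^\eps_t(x)=\int_0^tf(x,y^\eps_r)\dd B^H_r+\int_0^tg(x,y^\eps_r)\dd r$, and
$\bar x=\cI(\bar U)$. For $A\in C^\beta\big(\LL(\R^d,\LL(\R^{m+1},\R^d))\big)$ and
$x,x'\in\R^d$, put
\[
  \cT_{A,X}z=\int_0^\cdot A_sz_s\dd X_s,\qquad
  a(x',x)=\int_0^1DF\big(x+\lambda(x'-x)\big)\dd\lambda .
\]

\begin{lemma}\label{lem:linear}
Equation \eqref{eq:sde} has the unique solution $x^\eps=\cI(U^\eps)$, and
$x^\eps\to\bar x$ in probability in $C^\gamma$. Moreover, almost surely,
\begin{equation}\label{eq:lin}
  \big(\id-\cT_{a(x^\eps,\bar x),X}\big)z^\eps
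  =\int_0^\cdot W^\eps(\mathrm ds,x^\eps_s).
\end{equation}
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:moments} with $\eta=\gamma$ and $\theta\in(\gamma,H)$, both
terms of $U^\eps$ lie in $C^\gamma(C^3_b)$, and
\begin{equation}\label{eq:UU}
  \E\|U^\eps-\bar U\|_{C^\gamma(C^3_b)}\lesssim\eps^{H-\theta}\to0 .
\end{equation}
Along any path of H\"older exponent above $\frac12$, the Riemann sums displayed above
converge to a nonlinear Young integral, by Lemma~\ref{lem:young}(b). Along any
continuous path $x$, the sums $\sum_{[u,v]\in\pi}\int_u^vg(x_u,y^\eps_r)\dd r$
converge to $\int_0^tg(x_r,y^\eps_r)\dd r$, since
$\int_0^T\|g(\cdot,y^\eps_r)\|_{C^3_b}\dd r<\infty$ almost surely by
Remark~\ref{rem:g}. So \eqref{eq:sde} is equivalent to
$x^\eps=x_0+\int_0^\cdot U^\eps(\mathrm ds,x^\eps_s)$, whose right side lies in
$C^\gamma$. The first two claims now follow from Lemma~\ref{lem:young}(c) and
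\eqref{eq:UU}.

Subtracting the equation for $\bar x$ gives
\[
  x^\eps-\bar x=\int_0^\cdot\big(F(x^\eps_s)-F(\bar x_s)\big)\dd X_s
  +\eps^{H-\frac12}\int_0^\cdot W^\eps(\mathrm ds,x^\eps_s).
\]
Since $F(x')-F(x)=a(x',x)(x'-x)$, multiplying by $\eps^{\frac12-H}$ yields
\eqref{eq:lin}.
\end{proof}

\subsection{An inversion lemma for linear Young equations}

The next lemma is deterministic. It provides existence, uniqueness and stability for
\eqref{eq:lin} and \eqref{eq:limit} at once.

\begin{lemma}\label{lem:inverse}
For all $A\in C^\beta$ and $X\in C^\gamma$, the operator $\id-\cT_{A,X}$ is invertible
on $C^\beta(\R^d)$. The map $(A,X,w)\mapsto(\id-\cT_{A,X})^{-1}w$ is continuous from
$C^\beta\times C^\gamma\times C^\beta$ to $C^\beta$.
\end{lemma}

\begin{proof}
Write $\cT=\cT_{A,X}$. By Young's inequality, uniformly over intervals
$J\subset[0,T]$,
\begin{equation}\label{eq:T}
  [\cT z]_{\gamma;J}\lesssim\|A\|_{C^\beta}[X]_\gamma
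  \big(\|z\|_{\infty;J}+[z]_{\beta;J}\big).
\end{equation}
So $\cT$ is bounded from $C^\beta$ to $C^\gamma$, and therefore compact on $C^\beta$.

Suppose that $z=\cT z$, so that $z_0=0$. If $z_s=0$ and
$J=[s,s+\tau]\subset[0,T]$, then $\|z\|_{\infty;J}\le T^\beta[z]_{\beta;J}$, and
\eqref{eq:T} gives
\[
  [z]_{\beta;J}\le\tau^{\gamma-\beta}[\cT z]_{\gamma;J}
  \le C\tau^{\gamma-\beta}[z]_{\beta;J},
\]
with $C$ independent of $s$ and $\tau$. Thus $z$ vanishes on $J$ whenever
$C\tau^{\gamma-\beta}<1$, and finitely many such steps give $z=0$. By the Fredholm
alternative, $\id-\cT$ is invertible.

Finally, \eqref{eq:T} shows that the bilinear map $(A,X)\mapsto\cT_{A,X}$ is
continuous for the operator norm, and inversion is continuous on the set of
invertible operators.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
Statement 1 is Theorem~\ref{thm:joint}. For Statement 2, consider the map
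\[
  \Psi(W,X,x',x)=\big(\id-\cT_{a(x',x),X}\big)^{-1}\int_0^\cdot W(\mathrm ds,x'_s)
\]
from $C^\beta(C^3_b)\times C^\gamma\times C^\gamma\times C^\gamma$ to $C^\beta$. The
function $a$ is Lipschitz. So if $(x',x)$ converges in $C^\gamma$, then $a(x',x)$
converges uniformly and stays bounded in $C^\gamma$, and hence converges in
$C^\beta$. By Lemma~\ref{lem:young}(b) and Lemma~\ref{lem:inverse}, $\Psi$ is
continuous.

Equation \eqref{eq:lin} says that $z^\eps=\Psi(W^\eps,X,x^\eps,\bar x)$. Since
$a(x,x)=DF(x)$, Lemma~\ref{lem:inverse} also shows that $z=\Psi(V,X,\bar x,\bar x)$
is the unique solution of \eqref{eq:limit} in $C^\beta$.

Both $X$ and $\bar x=\cI(FX)$ are continuous functions of $B^H\in C^\gamma$. By
Theorem~\ref{thm:joint}, $(V^\eps,X,\bar x)$ therefore converges in law to
$(V,X,\bar x)$. Moreover, $G^\eps\to0$ in probability in $C^\beta(C^3_b)$ by
Proposition~\ref{prop:moments} with $\theta=\frac12$, and $x^\eps-\bar x\to0$ in
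probability in $C^\gamma$ by Lemma~\ref{lem:linear}. Slutsky's lemma gives
\[
  (W^\eps,X,x^\eps,\bar x)\xrightarrow{(d)}(V,X,\bar x,\bar x).
\]
Applying $\Psi$, we conclude that $z^\eps$ converges in law to $z$ in $C^\beta$, and
hence in $C^\alpha$.
\end{proof}

\end{document}
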